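\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gnp}{\mathcal G_{n,p}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\title[Rainbow subgraphs of random graphs]{Rainbow subgraphs of random graphs after adversarial removal and colouring of edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a rainbow bandwidth theorem in sparse random graphs. Let $p\ge n^{-1/m}(\log n)^5$. Suppose an adversary deletes slightly less than a $1/k$ fraction of the edges at each vertex of $\Gnp$, and then colours the remaining edges using no colour more than $\mu pn$ times. Asymptotically almost surely, whatever the adversary does, there is a rainbow copy of every almost spanning $k$-colourable graph with bounded degree, sublinear bandwidth and $2$-density at most $m$. The probability is optimal up to the logarithmic factor, and the bound on the colours up to the constant $\mu$. More generally, every minimum degree theorem for bounded degree graphs transfers in this way. The main tool is a dense model theorem for arbitrary edge colourings of random graphs.
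\end{abstract}

\maketitle

\section{Introduction and results}\label{sec:intro}

We consider a random graph under attack by an adversary who has two moves. First she deletes edges, subject to leaving a prescribed proportion of them at each vertex. This is the setting of \emph{local resilience}~\cite{SV}. Then she colours the edges that are left. We want to find a given large graph $H$ on which her colours are all different.

An edge colouring is \emph{$b$-bounded} if each colour class has at most $b$ edges. It is \emph{locally $a$-bounded} if each colour class has maximum degree at most $a$. A copy of $H$ is \emph{rainbow} if its edges have distinct colours, and \emph{properly coloured} if its adjacent edges do. The \emph{bandwidth} of $H$ is the least $b$ for which the vertices can be listed so that adjacent ones are at most $b$ places apart.

B\"ottcher, Kohayakawa and Taraz~\cite{BKT} studied the first move. They showed that for $p\ge c(\log n/n)^{1/\Delta}$, asymptotically almost surely (a.a.s.), the random graph $\Gnp$ has local resilience $\frac12-o(1)$ for containing all almost spanning bipartite graphs with maximum degree $\Delta$ and sublinear bandwidth. From this they deduced a theorem on rainbow copies in $K_n$, and they observed that their argument also applies to some bounded colourings of sparse random graphs. This raises two questions. How small can $p$ be, and how large can the colour classes be?

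We answer both, against an adversary who makes both moves. The answer involves the \emph{$2$-density}
\[
m_2(H):=\max\Big\{\frac{e(F)-1}{v(F)-2}\colon F\subseteq H,\ v(F)\ge3\Big\}.
\]
We regard the condition $m_2(H)\le m$ as satisfied when $v(H)\le 2$.

\begin{theorem}\label{thm:main}
For all integers $\Delta,k\ge2$ and reals $m\ge1$ and $\eta,\gamma>0$ there are $\beta,\mu>0$ such that for $p\ge n^{-1/m}(\log n)^5$ the graph $\Gamma=\Gnp$ a.a.s.\ has the following property. Let $G$ be a spanning subgraph of $\Gamma$ with $\deg_G(v)\ge(\frac{k-1}k+\gamma)\deg_\Gamma(v)$ for all $v$, and let $\chi$ be a $\mu pn$-bounded edge colouring of $G$. Then $G$ contains a rainbow copy of every $k$-colourable graph $H$ on at most $(1-\eta)n$ vertices with $\Delta(H)\le\Delta$, $m_2(H)\le m$ and bandwidth at most $\beta n$.
\end{theorem}

One may always take $m=(\Delta+2)/2$, and for $k=2$ one may take $m=(\Delta+1)/2$. So for the graphs considered in~\cite{BKT} the exponent $1/\Delta$ improves to $2/(\Delta+1)$. In Section~\ref{sec:appl} we show that this exponent, and the order $pn$ of the colour classes, are best possible.

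Theorem~\ref{thm:main} is a case of a general principle: any minimum degree condition that forces $H$ in dense graphs also forces a rainbow $H$ in the sparse setting.

\begin{theorem}\label{thm:transfer}
For all integers $\Delta\ge2$ and reals $m\ge1$ and $\alpha,\eta,\gamma\in(0,1)$ with $\alpha+\gamma\le1$ there is $\mu>0$ such that for $p\ge n^{-1/m}(\log n)^5$ the graph $\Gamma=\Gnp$ a.a.s.\ has the following property. Let $H$ be a graph with $e(H)\ge1$, $\Delta(H)\le\Delta$ and $m_2(H)\le m$ that is contained in every graph on $N:=\lfloor(1-\eta)n\rfloor$ vertices with minimum degree at least $\alpha N$. Let $G$ be a spanning subgraph of $\Gamma$ with $\deg_G(v)\ge(\alpha+\gamma)\deg_\Gamma(v)$ for all $v$, and let $\chi$ be a locally $\mu pn$-bounded edge colouring of $G$. Then
\begin{enumerate}
\item[(a)] $G$ contains a properly coloured copy of $H$, and
\item[(b)] if $\chi$ is also $\mu pn^2/e(H)$-bounded, then $G$ contains a rainbow copy of $H$.
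\end{enumerate}
\end{theorem}

Both theorems follow from a coloured blow-up lemma for sparse random graphs (Lemma~\ref{lem:blowup}). We do not obtain spanning graphs $H$, for which additional hypotheses are needed even without colours~\cite{HLS}. Nor do we determine the best $\mu$ or the right power of $\log n$.

Section~\ref{sec:back} discusses earlier work and Section~\ref{sec:appl} gives applications. Sections~\ref{sec:tools} and~\ref{sec:lemmas} state the tools and the main lemmas, and the theorems are deduced in Section~\ref{sec:proof}. Sections~\ref{sec:blowup}--\ref{sec:avoid} prove the main lemmas.

\section{Background}\label{sec:back}

Without colours, the dense case of Theorem~\ref{thm:main} is the bandwidth theorem of B\"ottcher, Schacht and Taraz.

\begin{theorem}[\cite{BST}]\label{thm:bw}
For all $k,\Delta\ge2$ and $\gamma>0$ there is $\beta>0$ such that, for large $N$, every $N$-vertex graph with minimum degree at least $(\frac{k-1}k+\gamma)N$ contains every $k$-colourable $N$-vertex graph with maximum degree at most $\Delta$ and bandwidth at most $\beta N$.
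\end{theorem}

Allen, B\"ottcher, Ehrenm\"uller and Taraz~\cite{ABET} transferred this to $\Gnp$ for $p\ge c(\log n/n)^{1/\Delta}$, using the sparse blow-up lemma of~\cite{ABHKP}. Their result covers spanning graphs under an additional hypothesis. Allen, B\"ottcher, Kohayakawa and Neve~\cite{ABKN} recently transferred the Sauer--Spencer theorem.

The $2$-density was reached very recently for two related uncoloured problems, by means of a container theorem of Campos and Cheng~\cite{CC}. Campos, Dahia, Marciano and Mota~\cite{CDMM} proved that $\Gnp$ is Ramsey for bounded degree graphs on $cn$ vertices when $p\ge Cn^{-1/m_2(H)}(\log n)^2$. Campos, Morris, Morris and Riordan~\cite{CMMR} proved spanning universality for $p\ge n^{-1/m_2(H)+\eps}$. We use the same container theorem, and our exponent comes from it just as theirs does. The new difficulty is the colouring.

For colourings of dense graphs, B\"ottcher, Kohayakawa and Procacci~\cite{BKP} treated $K_n$, and Glock and Joos~\cite{GJ} proved a rainbow bandwidth theorem for $\mu n$-bounded colourings. In the sparse setting, Aigner-Horev, Hefetz and Person~\cite{AHP} recently proved a resilience theorem for rainbow Hamilton cycles under $\mu pn$-bounded colourings, answering a question of Coulson, Keevash, Perarnau and Yepremyan. We know of no earlier result with this colour bound for general bounded degree graphs in sparse random graphs. Table~\ref{tab} compares these results.

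\begin{table}[ht]
\begin{tabular}{|l|c|c|c|}\hline
\textbf{Subgraphs} & $p$ & \textbf{Colour classes} & \textbf{Reference}\\\hline
bipartite, small bandwidth & $n^{-1/\Delta}$ & no colours & \cite{BKT}\\
$k$-colourable, small bandwidth & $n^{-1/\Delta}$ & no colours & \cite{ABET}\\
$k$-colourable, small bandwidth & $1$ & $\mu n$ & \cite{GJ}\\
Hamilton cycle & $n^{-1}$ & $\mu pn$ & \cite{AHP}\\
$k$-colourable, small bandwidth & $n^{-1/m_2(H)}$ & $\mu pn$ & Theorem~\ref{thm:main}\\\hline
\end{tabular}
\medskip
\caption{Local resilience results, with logarithmic factors suppressed. The first and last rows concern almost spanning subgraphs.}\label{tab}
\end{table}

Let us explain why the available methods do not give Theorem~\ref{thm:main}. The approach of~\cite{BKT} is to pass to a random subgraph in which few colours repeat. For a $b$-bounded colouring this reduces the density to about $p/b$. Near the threshold it therefore allows only polylogarithmic $b$, whereas we allow $b=\mu pn$.

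The result of~\cite{AHP} holds even when each edge is declared to conflict with an arbitrary set of $\mu pn$ other edges. No such statement is true for general $H$. Indeed, if $\log n/n\ll p\ll1$, then each edge shares a triangle with $o(pn)$ others, so all triangles can be forbidden. A proof must therefore use that the conflicts come from a colouring.

Finally, the container method applied directly to the set of all pairs (edge, colour) produces fingerprints that are larger than the random graph itself, because the number of colours is at least linear in $n$. We get around this by giving each edge a probability distribution on the colours, and by improving these distributions in $O(\log n)$ rounds.

\section{Applications and optimality}\label{sec:appl}

We first check the values of $m$ claimed above. If $F$ has $v\ge3$ vertices and maximum degree at most $\Delta$, then
\[
\frac{e(F)-1}{v-2}\le\frac\Delta2+\frac{\Delta-1}{v-2}.
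\]
The right side is at most $(\Delta+2)/2$ for $v\ge\Delta+1$, and at most $(\Delta+1)/2$ for $v\ge2\Delta$. For smaller $v$ use $e(F)\le\binom v2$, or $e(F)\le v^2/4$ in the bipartite case.

Planar graphs have $2$-density at most $3$ and forests at most $1$. Both have sublinear bandwidth when their degrees are bounded~\cite{BPTW}. So Theorem~\ref{thm:main} applies to bounded degree planar graphs with $k=4$ and $p\ge n^{-1/3}(\log n)^5$, and to bounded degree trees with $k=2$ and $p\ge(\log n)^5/n$.

By the theorem of Sauer and Spencer~\cite{SS}, every graph on at most $N$ vertices with maximum degree at most $\Delta$ satisfies the containment hypothesis of Theorem~\ref{thm:transfer} with $\alpha=1-\frac1{2\Delta}$. Since $e(H)\le\Delta n$, this gives a result without any bandwidth condition.

\begin{corollary}
For all $\Delta\ge2$ and $\eta,\gamma>0$ there is $\mu>0$ such that a.a.s.\ the following holds for $p\ge n^{-2/(\Delta+2)}(\log n)^5$. If $G\subseteq\Gnp$ retains a $1-\frac1{2\Delta}+\gamma$ fraction of the edges at each vertex, then every $\mu pn$-bounded colouring of $G$ contains a rainbow copy of every graph with at most $(1-\eta)n$ vertices and maximum degree at most $\Delta$. \qed
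\end{corollary}

Kohayakawa, Konstadinidis and Mota~\cite{KKM} showed that, slightly above the $2$-density threshold of a fixed graph $H$, every proper colouring of $\Gnp$ contains a rainbow copy of $H$. We can let $H$ grow.

\begin{corollary}
For all $\Delta\ge2$ and $m\ge1$ there is $\mu>0$ such that a.a.s.\ the following holds for $p\ge n^{-1/m}(\log n)^5$. Every proper edge colouring of $\Gnp$ contains a rainbow copy of every graph $H$ without isolated vertices such that $\Delta(H)\le\Delta$, $m_2(H)\le m$ and $e(H)\le\mu pn$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:transfer} with $\eta=\frac13$, $\gamma=\frac1{2\Delta}$, $\alpha=1-\gamma$ and $G=\Gamma$. We may assume $\mu\le\frac14$, so $v(H)\le n/2$. A proper colouring is locally $1$-bounded, and its classes have at most $n/2\le\mu pn^2/e(H)$ edges.
\end{proof}

The order of $e(H)$ here is optimal, because $\Gnp$ a.a.s.\ has a proper colouring with $(1+o(1))pn$ colours. Similarly, $G$ has a $b$-bounded colouring with $\lceil e(G)/b\rceil$ colours. Hence the bounds on the colour classes in Theorems~\ref{thm:main} and~\ref{thm:transfer}(b) are optimal up to the constant.

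For the optimality of $p$ we recall the usual deletion argument. Let $F$ be a fixed graph with $(e(F)-1)/(v(F)-2)=m>1$, such as $K_{\Delta,\Delta}$ or $K_{\Delta+1}$, and let $\log n/n\ll p\ll n^{-1/m}$. Then a.a.s.\ $\Gnp$ has $o(pn^2)$ copies of $F$. So there is a set $Z$ of $o(n)$ vertices such that every other vertex lies in $o(pn)$ copies. Delete one edge from each copy that avoids $Z$. Each vertex loses $o(pn)$ edges, and the resulting graph has only $o(n)$ disjoint copies of $F$. But a disjoint union of copies of $F$ has bounded bandwidth.

\section{Sparse regularity and containers}\label{sec:tools}

We follow the terminology of~\cite{BKT}. A pair $(U,W)$ of disjoint vertex sets in a graph $G$ is \emph{$(\eps,d,p)$-dense} if $e_G(U',W')\ge(d-\eps)p|U'||W'|$ whenever $U'\subseteq U$, $W'\subseteq W$, $|U'|\ge\eps|U|$ and $|W'|\ge\eps|W|$. We use the sparse regularity lemma of Kohayakawa and R\"odl in the following form.

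\begin{lemma}[{\cite[Lemma 8]{BKT}}]\label{lem:reg}
For all $\alpha\in[0,1]$ and $\eps>0$ there is $r_1$ such that for all $d\in[0,1]$ and $pn\gg(\log n)^4$ the following holds a.a.s.\ for $\Gamma=\Gnp$. For every spanning subgraph $G$ with $\deg_G(v)\ge\alpha\deg_\Gamma(v)$ for all $v$, there are disjoint sets $V_1,\dots,V_r$ of equal size, with $r\le r_1$, that cover all but at most $\eps n$ vertices, and a graph $R$ on $[r]$ with $\delta(R)\ge(\alpha-d-\eps)r$, such that $(V_i,V_j)$ is $(\eps,d,p)$-dense in $G$ for all $ij\in E(R)$.
\end{lemma}

A family $\cF$ of non-empty sets \emph{covers} a hypergraph if every edge contains a member of $\cF$. Its \emph{$q$-weight} is $W_q(\cF):=\sum_{F\in\cF}q^{|F|}$. The next theorem, which builds on work of Campos and Samotij~\cite{CS}, applies to hypergraphs of very large uniformity.

\begin{theorem}[{Campos and Cheng~\cite[Theorem 1.1]{CC}}]\label{thm:cont}
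Let $\cH$ be a hypergraph on an $N$-set $V$ whose edges have size at most $s$, and let $0<q<\delta<\frac12$. There are a family $\cS$ of subsets of $V$, each of size at most $2^8(\log N)(\log s)qN/\delta$, and a map $g\colon\cS\to2^V$ with the following property. For every independent set $I$ of $\cH$ there is $S\in\cS$ such that $S\subseteq I\subseteq g(S)$ and $\cH[g(S)]$ has a cover of $q$-weight at most $\delta q|g(S)|$.
\end{theorem}

The members of $\cS$ are called \emph{fingerprints}.

\section{Main lemmas}\label{sec:lemmas}

We state the coloured blow-up lemma first, and then the two lemmas from which it follows. Throughout, $d,\eta\in(0,1)$ and logarithms are natural.

An \emph{$(r_1,\Delta,\eta)$-frame} on $[n]$ consists of
\begin{itemize}
\item a graph $R$ on $[r]$ and disjoint sets $V_1,\dots,V_r\subseteq[n]$, each of size at least $n/r_1$,
\item a graph $H$ with $e(H)\ge1$ and $\Delta(H)\le\Delta$, and
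\item a homomorphism $h\colon H\to R$ with $|h^{-1}(i)|\le(1-\eta)|V_i|$ for all $i$.
\end{itemize}
In particular $r\le r_1$ and $v(H)\le n$. A graph $G$ on $[n]$ is \emph{$(\eps,d,p)$-dense on the frame} if $(V_i,V_j)$ is $(\eps,d,p)$-dense for all $ij\in E(R)$. An embedding $f$ of $H$ is \emph{framed} if $f(v)\in V_{h(v)}$ for all $v$.

\begin{lemma}[coloured blow-up lemma]\label{lem:blowup}
For all $\Delta\ge2$, $m\ge1$, $d$ and $\eta$ there is $\eps>0$ such that for every $r_1$ there is $\mu>0$ for which the following holds a.a.s.\ in $\Gamma=\Gnp$ when $p\ge n^{-1/m}(\log n)^5$. Take any $(r_1,\Delta,\eta)$-frame with $m_2(H)\le m$, any $G\subseteq\Gamma$ that is $(\eps,d,p)$-dense on it, and any locally $\mu pn$-bounded colouring $\chi$ of $G$. Then $H$ has a properly coloured framed embedding into $G$. If $\chi$ is also $\mu pn^2/e(H)$-bounded, then $H$ has a rainbow framed embedding into $G$.
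\end{lemma}

The constants are chosen in the order
\[
\forall\,\Delta,m,d,\eta\quad\exists\,\eps\quad\forall\,r_1\quad\exists\,\mu .
\]

The second lemma replaces a coloured subgraph of $\Gnp$ by a dense object. Let $E:=\binom{[n]}2$ and $\Omega:=E\times[n^2]$, where the second coordinate is a colour. A \emph{coloured graph} is a set $X\subseteq\Omega$ with at most one element above each $e\in E$. After renaming colours, every edge-coloured graph on $[n]$ has this form. A \emph{weighting} is a function $w\colon\Omega\to[0,\infty)$, and we write $w(e):=\sum_cw(e,c)$. The weighting $w_X$ equals $1/p$ on $X$ and $0$ elsewhere.

A \emph{task} is a pair $(\cK,\cT)$, where $\cK$ is a closed convex set of weightings and $\cT$ is a family of non-empty coloured graphs. The set $\cK$ records what we know about the adversary's coloured graph, and $\cT$ lists what we hope to find in it.

\begin{lemma}[model lemma]\label{lem:model}
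Let $0<\theta<\frac12$ be fixed, and let $q\ge1/n$ satisfy $q(\log n)^4=o(p)$. Let $\cQ$ be a set of $\exp(o(pn^2))$ tasks. Then the following holds a.a.s.\ for $\Gamma=\Gnp$. Let $(\cK,\cT)\in\cQ$, and let $X$ be a coloured subgraph of $\Gamma$ with $w_X\in\cK$ that contains no member of $\cT$. Then there are weightings $w\in\cK$ and $u$, and a family $\cF$ of non-empty subsets of $\Omega$, such that
\begin{enumerate}
\item[(M1)] $u\le w/2$ on $\Omega$, and $u(e)\le1$ for all $e\in E$,
\item[(M2)] $\sum_{x\in\Omega}\big(w(x)/2-u(x)\big)\le2\theta n^2$,
\item[(M3)] every member of $\cT$ that lies in $\supp u$ contains a member of $\cF$,
\item[(M4)] $\sum_{F\in\cF}\prod_{x\in F}\big(qu(x)\big)\le\theta qn^2$.
\end{enumerate}
\end{lemma}

By (M1) we may read $u$ as a random colouring of a dense graph. By (M2) it nearly inherits, up to a factor $2$, the convex constraints satisfied by $X$. The last two properties say that a family of small weight obstructs all our targets.

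The third lemma shows that in a dense graph such a family can be avoided. A \emph{pattern} is a map $\psi$ from a non-empty subset of $V(H)$ to $[n]$. We write $|\psi|:=|\dom\psi|$.

\begin{lemma}[avoidance lemma]\label{lem:avoid}
For all $\Delta\ge2$, $d$ and $\eta$ there is $\eps>0$ such that for every $r_1$ there are $C\ge1$ and $\xi\in(0,1)$ for which the following holds when $n$ is large. Let $G$ be $(\eps,d,1)$-dense on an $(r_1,\Delta,\eta)$-frame. Let $\cP$ be a family of patterns with
\begin{equation}\label{eq:lll}
\sum_{\psi\in\cP\colon v\in\dom\psi}(C/n)^{|\psi|}\le\xi\qquad\text{for all }v\in V(H).
\end{equation}
Then $H$ has a framed embedding into $G$ that extends no member of $\cP$.
\end{lemma}

Here the order of the constants is
\[
\forall\,\Delta,d,\eta\quad\exists\,\eps\quad\forall\,r_1\quad\exists\,C,\xi .
\]

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:transfer}}\label{sec:proof}

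\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Put $d:=\gamma/4$. Let $\eps_0$ be given by Lemma~\ref{lem:blowup} for $\Delta$, $m$, $d$ and $\eta/2$, and set $\eps:=\min\{\eps_0,\gamma/4,\eta/4\}$. Let $r_1$ be given by Lemma~\ref{lem:reg} for $\alpha+\gamma$ and $\eps$. Let $\mu$ be given by Lemma~\ref{lem:blowup} for $2r_1$. Assume that $\Gamma$ satisfies the conclusions of both lemmas.

Given $G$, Lemma~\ref{lem:reg} provides sets $V_1,\dots,V_r$ of size at least $(1-\eps)n/r\ge n/(2r_1)$ and a graph $R$ with $\delta(R)\ge(\alpha+\gamma/2)r$. Replace the vertices of $R$ by independent sets of size $\lfloor N/r\rfloor$ or $\lceil N/r\rceil$, with $N$ vertices in all, and replace its edges by complete bipartite graphs. For large $n$ the resulting graph has minimum degree at least $(\alpha+\gamma/2)(N-r)\ge\alpha N$, so it contains $H$. This yields a homomorphism $h\colon H\to R$ with
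\[
|h^{-1}(i)|\le\lceil N/r\rceil\le(1-\eta/2)|V_i|\qquad\text{for all }i.
\]
We have obtained a $(2r_1,\Delta,\eta/2)$-frame on which $G$ is $(\eps_0,d,p)$-dense. Lemma~\ref{lem:blowup} gives both (a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\eta\le\frac14$, $\gamma\le1/k$ and $e(H)\ge1$. Let $\beta_0$ be given by Theorem~\ref{thm:bw} for $k$, $\Delta$ and $\gamma/2$, and put $\beta:=\beta_0/2$. After adding isolated vertices, we see that $H$ satisfies the hypothesis of Theorem~\ref{thm:transfer} with $\alpha:=\frac{k-1}k+\frac\gamma2$. Let $\mu_0$ be the constant of that theorem for this $\alpha$ and for $\gamma/2$, and put $\mu:=\mu_0/\Delta$. As $e(H)\le\Delta n$, a $\mu pn$-bounded colouring satisfies both conditions required for part~(b).
\end{proof}

\section{The coloured blow-up lemma}\label{sec:blowup}

We now combine the model lemma with the avoidance lemma. The estimate in the last step is where the $2$-density enters. Covers are defeated by a local lemma argument in~\cite{CMMR} as well, for uncoloured copies in $K_n$.

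\begin{proof}[Proof of Lemma~\ref{lem:blowup}]
We begin with the constants. Let $\eps_0$ be given by Lemma~\ref{lem:avoid} for $\Delta$, $d/4$ and $\eta$, and put $\eps:=\min\{\eps_0,d/4\}$. Given $r_1$, let $C$ and $\xi$ be provided by the same lemma. Set
\[
K:=(2\Delta C)^2,\qquad\delta:=\frac{\xi}{4\Delta^2C^3+8\Delta C^4+K},\qquad\mu:=\frac\delta4,\qquad\theta:=\min\Big\{\frac\delta4,\frac{d\eps^2}{24r_1^2}\Big\},
\]
and $q:=Kn^{-1/m}$. Then $q\ge1/n$ and $q(\log n)^4=o(p)$.

\medskip\noindent\emph{The tasks.}
For each frame with $m_2(H)\le m$ we define two tasks, one for the proper case and one for the rainbow case. Call $(A,B)$ a \emph{large pair} if, for some $ij\in E(R)$, we have $A\subseteq V_i$, $B\subseteq V_j$, $|A|\ge\eps|V_i|$ and $|B|\ge\eps|V_j|$. Let $\cK$ consist of the weightings $w$ such that
\begin{enumerate}
\item[(K1)] $\sum_{a\in A,b\in B}w(ab)\ge(d-\eps)|A||B|$ for every large pair $(A,B)$,
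\item[(K2)] $\sum_{e\ni y}w(e,c)\le\mu n$ for every vertex $y$ and colour $c$,
\item[(K3)] in the rainbow case, $\sum_ew(e,c)\le\mu n^2/e(H)$ for every colour $c$.
\end{enumerate}
Let $\cT$ consist of the images of $H$ under framed embeddings into $K_n$, with all their proper colourings or all their rainbow colourings, respectively.

Taking $V(H)=[v(H)]$, there are $n^{O(n)}=\exp(o(pn^2))$ tasks. Assume that $\Gamma$ satisfies the conclusion of Lemma~\ref{lem:model} for them. Let $G$ and $\chi$ be as in the statement, and let $X$ be the corresponding coloured graph. The hypotheses on $G$ and $\chi$ say that $w_X\in\cK$. Suppose for a contradiction that $X$ contains no member of $\cT$. Then we obtain $w$, $u$ and $\cF$ satisfying (M1)--(M4).

\medskip\noindent\emph{A dense coloured graph.}
Independently for each $e\in E$, give $e$ the colour $c$ with probability $u(e,c)$, and omit $e$ with probability $1-u(e)$. Let $X^*$ be the resulting coloured graph and $G^*$ its underlying graph. Let $\cF^*$ be the family of underlying edge sets of those $F\in\cF$ with $F\subseteq X^*$.

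By (K1) and (M2), each large pair has $\mathbb E\,e_{G^*}(A,B)\ge\frac12(d-\eps)|A||B|-2\theta n^2$. Hoeffding's inequality and a union bound over at most $4^n$ pairs show that a.a.s.\ every large pair satisfies
\[
e_{G^*}(A,B)\ge\tfrac12(d-\eps)|A||B|-3\theta n^2\ge\tfrac d4|A||B|.
\]
Here we used $|A||B|\ge\eps^2n^2/r_1^2$. In this event $G^*$ is $(\eps_0,d/4,1)$-dense on the frame.

By (M1) and (K2), the expected number of pairs of adjacent edges with equal colours is at most $\mu n^3$. In the rainbow case, (K3) bounds the expected number of pairs of disjoint edges with equal colours by $\mu n^4/e(H)$. By (M4) we have $\mathbb E\,W_q(\cF^*)\le\theta qn^2$. Using Markov's inequality three times, we may fix an outcome in which $G^*$ is dense as above and
\begin{enumerate}
\item[(i)] at most $\delta n^3$ pairs of adjacent edges have equal colours,
\item[(ii)] in the rainbow case, at most $\delta n^4/e(H)$ pairs of disjoint edges have equal colours,
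\item[(iii)] $W_q(\cF^*)\le\delta qn^2$.
\end{enumerate}

\medskip\noindent\emph{The patterns.}
We define $\cP$ to consist of three kinds of patterns, and we bound the contribution of each kind to~\eqref{eq:lll} for a fixed $v\in V(H)$.

Patterns of the first kind map two adjacent edges of $H$ onto two adjacent edges of $G^*$ with equal colours. The vertex $v$ lies in at most $2\Delta^2$ paths of length two, and each can be mapped onto a given path in two ways. By (i) the contribution is at most $4\Delta^2C^3\delta$.

Patterns of the second kind occur only in the rainbow case. They map two disjoint edges of $H$ onto two disjoint edges of $G^*$ with equal colours. The vertex $v$ lies in at most $\Delta e(H)$ such pairs, and each can be mapped onto a given pair in eight ways. By (ii) the contribution is at most $8\Delta C^4\delta$.

For the third kind, regard $F\in\cF^*$ as a graph without isolated vertices. For each embedding $\varphi$ of $F$ into $H$ we take the pattern $\varphi^{-1}$. Suppose that such an embedding exists, and let $F$ have components $F_1,\dots,F_t$. At most $v(F)\Delta^{v(F)}n^{t-1}$ embeddings have $v$ in their image. Since $v(F)\le2e(F)$, the contribution of $F$ is at most
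\[
v(F)\Delta^{v(F)}n^{t-1}(C/n)^{v(F)}\le K^{e(F)}\,n^{-1}\prod_{j=1}^tn^{1-v(F_j)}.
\]
As $m_2(H)\le m$, we have $v(F_j)-2\ge(e(F_j)-1)/m$, and this is also true when $F_j$ is a single edge. So $n^{1-v(F_j)}\le n^{-1}n^{-(e(F_j)-1)/m}$. For $j\ge2$ we further use $n^{-1}\le n^{-1/m}$. The contribution of $F$ is therefore at most
\[
K^{e(F)}n^{-2}n^{-(e(F)-1)/m}=Kn^{-2}q^{e(F)-1}.
\]
By (iii), the sum of this over $F\in\cF^*$ is at most $K\delta$.

The three contributions add up to at most $\xi$. Hence Lemma~\ref{lem:avoid} gives a framed embedding of $H$ into $G^*$ that extends no pattern. Let $T\subseteq X^*$ be its coloured image. Since the first two kinds of patterns are avoided, $T\in\cT$. Since $T\subseteq\supp u$, property (M3) shows that $T$ contains a member of $\cF$. But then the embedding extends a pattern of the third kind, a contradiction.
\end{proof}

\section{Dense models of colourings}\label{sec:model}

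In this section we prove Lemma~\ref{lem:model}. We maintain a set $L\subseteq\Omega$ that contains $X$ and has a short description. One should think of $L$ as a list of possible colours for each pair of vertices. Among the suitable weightings supported on $L$ we take the one with the largest entropy, and we apply the container theorem with respect to it. Either the container keeps almost all of the weight, and we are done, or the largest entropy drops substantially. The second outcome can occur only $O(\log n)$ times.

The use of duality to find a bounded weighting comes from the dense model theorems of Gowers~\cite{Gow} and of Reingold, Trevisan, Tulsiani and Vadhan~\cite{RTTV}; see also~\cite{CG}. Entropy as a measure of progress is familiar from boosting, as in~\cite{BHK}.

\begin{proof}[Proof of Lemma~\ref{lem:model}]
Fix a task $(\cK,\cT)$, and let $n$ be large. For $L\subseteq\Omega$ define
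\begin{align*}
Q(L)&:=\{w\in\cK\colon\supp w\subseteq L,\ w(x)\le1/p\text{ for all }x\in\Omega\},\\
P(L)&:=\Big\{w\in Q(L)\colon\sum_{e\in E}(w(e)-2)^+\le\theta n^2\Big\}.
\end{align*}
Both sets are compact and convex, and they shrink when $L$ does.

\medskip\noindent\emph{Entropy.}
Let $\phi(z):=z-z\log z$ with $\phi(0):=0$, and put $\Phi(w):=\sum_{x\in\Omega}\phi(w(x))$. Every $w\in P(L)$ has total mass at most $2n^2$ and values in $[0,n]$. On this interval we have $-z\log n\le\phi(z)\le2z\log n+n^{-2}$. As $|\Omega|\le n^4$, it follows that
\begin{equation}\label{eq:range}
-2n^2\log n\le\Phi(w)\le5n^2\log n .
\end{equation}
When $P(L)\ne\emptyset$, let $w_L$ be the maximiser of the strictly concave function $\Phi$ on $P(L)$. We claim that if $L'\subseteq L$ and $P(L')\ne\emptyset$, then
\begin{equation}\label{eq:drop}
\Phi(w_L)-\Phi(w_{L'})\ge(\log2)\sum_{x\in L\setminus L'}w_L(x).
\end{equation}
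Indeed, $\phi$ is concave, $\phi(z/2)=\frac12\phi(z)+\frac z2\log2$, and $w_{L'}$ vanishes outside $L'$. Therefore
\[
\Phi(w_L)\ge\Phi\Big(\frac{w_L+w_{L'}}2\Big)\ge\frac{\Phi(w_L)+\Phi(w_{L'})}2+\frac{\log2}2\sum_{x\in L\setminus L'}w_L(x),
\]
which gives~\eqref{eq:drop}.

\medskip\noindent\emph{One round.}
Suppose that $P(L)\ne\emptyset$, and put
\[
u_L(e,c):=\frac{w_L(e,c)}{\max\{2,w_L(e)\}} .
\]
Then $u_L\le w_L/2$ and $u_L(e)\le1$ for all $e$. By the definition of $P(L)$,
\begin{equation}\label{eq:trunc}
\sum_{x\in\Omega}\big(w_L(x)/2-u_L(x)\big)=\frac12\sum_{e\in E}(w_L(e)-2)^+\le\frac{\theta n^2}2 .
\end{equation}
For each $x\in\Omega$ create $k_L(x):=\lfloor n^4u_L(x)\rfloor$ \emph{clones} of $x$. Add dummy elements to obtain a set $V_L$ of size exactly $n^4\binom n2$. Let $\cH_L$ be the hypergraph on $V_L$ whose edges are the sets obtained from a member of $\cT$ by choosing one clone of each of its elements.

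Apply Theorem~\ref{thm:cont} to $\cH_L$ with parameters $n^2$, $q/n^4$ and $\theta$ in place of $s$, $q$ and $\delta$. Fix the resulting family $\cS_L$ and map $g_L$. The fingerprints have size $O(qn^2(\log n)^2)$, so
\[
|\cS_L|\le\exp\big(O(qn^2(\log n)^3)\big).
\]
For $S\in\cS_L$ define
\[
L^S:=\{x\in L\colon\text{all clones of $x$ lie in }g_L(S)\}.
\]

Put $t_0:=\lceil11(\log n)/\theta\rceil$. Call $L$ \emph{reachable} if it can be obtained from $\Omega$ by at most $t_0$ operations of the form $L\mapsto L^S$. This notion does not depend on $\Gamma$. The number of pairs consisting of a task and a reachable set is at most
\begin{equation}\label{eq:count}
|\cQ|\exp\big(O(qn^2(\log n)^4)\big)=\exp(o(pn^2)).
\end{equation}

\medskip\noindent\emph{The property of $\Gamma$.}
Consider a task and a reachable $L$ with $Q(L)\ne\emptyset$. We have $\sum_e(w(e)-2)^+=\max_a\sum_ea(e)(w(e)-2)$, where $a$ ranges over $[0,1]^E$. By the minimax theorem we can fix $a_L\in[0,1]^E$ such that
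\begin{equation}\label{eq:minimax}
\min_{w\in Q(L)}\sum_e(w(e)-2)^+=\min_{w\in Q(L)}\sum_ea_L(e)(w(e)-2).
\end{equation}
Since $\exp(z)-1\le2z$ on $[0,1]$, we have $\mathbb E\exp\big(\sum_{e\in E(\Gamma)}a_L(e)\big)\le\exp\big(2p\sum_{e\in E}a_L(e)\big)$. So, by Markov's inequality, the bound
\begin{equation}\label{eq:gamma}
\sum_{e\in E(\Gamma)}a_L(e)\le2p\sum_{e\in E}a_L(e)+\theta pn^2
\end{equation}
fails with probability at most $\exp(-\theta pn^2)$. By~\eqref{eq:count}, a.a.s.\ it holds for all tasks and all such $L$. We assume this from now on.

Let $(\cK,\cT)$ and $X$ be as in the lemma. We claim that
\begin{equation}\label{eq:nonempty}
P(L)\ne\emptyset\quad\text{for every reachable }L\supseteq X .
\end{equation}
Indeed, $w_X\in Q(L)$. Moreover $w_X(e)\le1/p$ for $e\in E(\Gamma)$, and $w_X(e)=0$ for all other $e$. Hence~\eqref{eq:gamma} shows that the right side of~\eqref{eq:minimax} is at most $\theta n^2$.

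\medskip\noindent\emph{The iteration.}
Start with $L=\Omega$. Given a reachable $L\supseteq X$, the set $I$ of all clones of elements of $X$ is independent in $\cH_L$, because $X$ contains no member of $\cT$. Let $S$ be its fingerprint. Then $I\subseteq g_L(S)$, and so $X\subseteq L^S$. We stop if
\begin{equation}\label{eq:stop}
\sum_{x\in L\setminus L^S}w_L(x)\le\theta n^2,
\end{equation}
and otherwise we continue with $L^S$. By~\eqref{eq:nonempty} and~\eqref{eq:drop}, each round in which we continue lowers $\Phi(w_L)$ by at least $(\log 2)\theta n^2$. As $t_0\theta\log2>7\log n$, it follows from~\eqref{eq:range} that we stop within $t_0$ rounds.

Let $L$ and $S$ be the sets in the last round. Put $w:=w_L$. Let $u(x):=k_L(x)/n^4$ for $x\in L^S$, and $u(x):=0$ otherwise. Then $u\le u_L$, which gives (M1). By~\eqref{eq:trunc} and~\eqref{eq:stop}, the sum in (M2) is at most
\[
\frac{\theta n^2}2+\frac{|\Omega|}{n^4}+\frac{\theta n^2}2\le2\theta n^2 .
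\]

Theorem~\ref{thm:cont} provides a cover $\cF'$ of $\cH_L[g_L(S)]$ with $W_{q/n^4}(\cF')\le\theta qn^2$. For each $x\in\supp u$ choose one of its clones, uniformly and independently. Let $\cF$ be the family of sets $F\subseteq\supp u$ whose chosen clones form a member of $\cF'$. If a member of $\cT$ lies in $\supp u$, then its chosen clones form an edge of $\cH_L[g_L(S)]$. So (M3) holds for every choice. A given clone of $x$ is chosen with probability $1/k_L(x)$, and $qu(x)/k_L(x)=q/n^4$. Hence the expected value of the sum in (M4) is at most $W_{q/n^4}(\cF')$, and some choice satisfies (M4).
\end{proof}

\section{Embedding with forbidden patterns}\label{sec:avoid}

It remains to prove Lemma~\ref{lem:avoid}. We first embed $H$ by a random greedy algorithm, in the spirit of~\cite{KSS}, while keeping a small buffer in each cluster almost empty. Then we destroy the forbidden patterns by moving their vertices to random places in the buffers. This second phase is analysed with the witness trees of Moser and Tardos~\cite{MT}. Their argument does not need independent choices here: it suffices that no choice favours any single value.

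\begin{proof}[Proof of Lemma~\ref{lem:avoid}]
Put $a:=d/2$ and $\sigma:=a^\Delta\eta/3$. Choose $\eps>0$ so small that
\begin{equation}\label{eq:eps}
\Delta2^\Delta\eps\le\sigma/4\qquad\text{and}\qquad(4\Delta\eps/\sigma)^{\sigma/(4\Delta)}\le2^{-\Delta-2}.
\end{equation}
In particular $\eps\le\sigma\le a$. Given $r_1$, put
\[
\rho:=\frac{4r_1}{\sigma n},\qquad C:=\frac{8r_1}\sigma,\qquad\xi:=\frac\sigma{8r_1},
\]
so that $C/n=2\rho$. The definition of a dense pair gives the following fact.
\begin{enumerate}
\item[($*$)] If $ij\in E(R)$ and $Y\subseteq V_i$ has size at least $\eps|V_i|$, then fewer than $\eps|V_j|$ vertices of $V_j$ have fewer than $a|Y|$ neighbours in $Y$.
\end{enumerate}
In each $V_i$ fix a \emph{buffer} $B_i$ of size $\lfloor\eta|V_i|/2\rfloor\ge\eta|V_i|/3$, and put $A_i:=V_i\setminus B_i$. Note that $|A_i|-|h^{-1}(i)|\ge\eta|V_i|/3$.

\medskip\noindent\emph{Good partial embeddings.}
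Let $f$ be a framed embedding of an induced subgraph of $H$. We call $f$ \emph{good} if, for every $v\in V(H)$ and every $S\subseteq N_H(v)\cap\dom f$, the set $f(S)$ has at least $a^{|S|}|B_{h(v)}|$ common neighbours in $B_{h(v)}$. The empty map is good, and so is every restriction of a good map.

Let $f$ be good, let $u\notin\dom f$, and put $i:=h(u)$. A \emph{candidate} for $u$ is a vertex of $V_i$ adjacent to the images of all embedded neighbours of $u$. By goodness, $u$ has at least $\sigma|V_i|$ candidates in $B_i$. A vertex $y$ is \emph{admissible} for $u$ if mapping $u$ to $y$ gives a good partial embedding again.

We apply ($*$) for each $v\in N_H(u)$ and each $S\subseteq N_H(v)\cap\dom f$, taking $Y$ to be the common neighbourhood of $f(S)$ in $B_{h(v)}$. This shows that
\begin{equation}\label{eq:adm}
\text{all but at most $\Delta2^\Delta\eps|V_i|\le\sigma|V_i|/4$ unused candidates for $u$ are admissible.}
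\end{equation}
In particular, as long as at most $\sigma|V_i|/2$ vertices of $B_i$ are in use, $u$ has at least $\sigma|V_i|/4$ admissible vertices in $B_i$.

\medskip\noindent\emph{The algorithm.}
In Phase~1 we go through the vertices $u$ of $H$ in a fixed order. If $u$ has at least $\sigma|V_{h(u)}|/4$ admissible vertices in $A_{h(u)}$, we draw its image uniformly from these. Otherwise we call $u$ \emph{displaced}, and we draw its image uniformly from the admissible vertices in $B_{h(u)}$. We abort as soon as some $h^{-1}(i)$ contains more than $\sigma|V_i|/4$ displaced vertices.

In Phase~2 we repeat the following step while the current embedding extends a pattern in $\cP$. Pick the first such pattern $\psi$ in some fixed order, and erase the images of the vertices in $\dom\psi$. Then redraw these images one at a time, each uniformly from the admissible vertices in its buffer. We abort just before the number of draws in Phase~2 would exceed $\sigma n/(4r_1)$.

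The two abort rules ensure that at most $\sigma|V_i|/2$ vertices of $B_i$ are ever in use. So each draw for a vertex $u$ is uniform on a set of size at least $\sigma|V_{h(u)}|/4$. Conditioned on the past, it therefore takes any given value with probability at most $\rho$. If the algorithm does not abort, it ends with the required embedding.

\medskip\noindent\emph{Phase 1 aborts with probability $o(1)$.}
Fix $i$ and a set $U\subseteq A_i$ with $|U|\ge\eta|V_i|/3$. For $v\in h^{-1}(i)$, let $Y_v$ be the current set of candidates for $v$ in $U$. Call the draw for $u$ \emph{$U$-atypical} if $u$ has an unembedded neighbour $v\in h^{-1}(i)$ such that $|Y_v|\ge\eps|V_i|$ before the draw, and the draw shrinks $Y_v$ to less than $a$ times its size. By ($*$), this has conditional probability at most $4\Delta\eps/\sigma$. At most $\Delta|V_i|$ vertices $u$ have a neighbour in $h^{-1}(i)$.

Suppose that we abort because of the cluster $V_i$. Let $U$ be the set of vertices of $A_i$ that are unused at that moment, so $|U|\ge\eta|V_i|/3$. Let $v\in h^{-1}(i)$ be displaced. All of $U$ was unused when the turn of $v$ came. So by~\eqref{eq:adm} we then had $|Y_v|\le\sigma|V_i|/2<a^\Delta|U|$. Consider the first draw that shrank $Y_v$ to less than $a$ times its size. Before this draw $|Y_v|\ge a^\Delta|U|\ge\eps|V_i|$, so the draw was $U$-atypical.

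Each draw accounts in this way for at most $\Delta$ displaced vertices. Hence there were at least $\sigma|V_i|/(4\Delta)$ draws that were $U$-atypical. We take a union bound over $U$ and over the set of these draws. By~\eqref{eq:eps}, the probability of aborting because of $V_i$ is at most
\[
2^{|V_i|}\,2^{\Delta|V_i|}\,(4\Delta\eps/\sigma)^{\sigma|V_i|/(4\Delta)}\le2^{-|V_i|}.
\]
The sum of this over $i$ is $o(1)$.

\medskip\noindent\emph{Phase 2 aborts with probability at most $\frac12$.}
Let $\psi_1,\psi_2,\dots$ be the patterns picked. With each index $t$ we associate a rooted tree whose nodes are labelled by patterns. Start with a root labelled $\psi_t$, and consider $s=t-1,\dots,1$ in turn. If $\dom\psi_s$ meets the domain of a label already present, attach a new node labelled $\psi_s$ to a deepest node with this property. Thus a new node lies strictly deeper than all existing nodes whose domains it meets. This has three consequences.

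First, the children of any node have pairwise disjoint domains, each of which meets the domain of that node. Call a labelled tree with this property \emph{regular}.

Second, consider the node arising from $\psi_s$, and let $v\in\dom\psi_s$. The deeper nodes whose domains contain $v$ correspond exactly to the indices $s'<s$ with $v\in\dom\psi_{s'}$. If there are $j$ of them, then the $(j+1)$st image drawn for $v$ equals $\psi_s(v)$. So a tree $\tau$ prescribes the outcomes of $|\tau|$ distinct draws, where $|\tau|$ is the sum of the sizes of its labels. Each draw has the prescribed outcome with conditional probability at most $\rho$. Hence $\tau$ arises with probability at most $\rho^{|\tau|}$.

Third, different indices $t$ give different trees. Indeed, the label of the root and the number of nodes with that label determine $t$.

Let $Z_j(\psi)$ be the sum of $\rho^{|\tau|}$ over the regular trees $\tau$ of depth at most $j$ with root labelled $\psi$, and let $Z_{-1}:=0$. Assign to each child of the root the first vertex of $\dom\psi$ in its domain. Different children receive different vertices, so
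\[
Z_j(\psi)\le\rho^{|\psi|}\prod_{v\in\dom\psi}\Big(1+\sum_{\psi'\in\cP\colon v\in\dom\psi'}Z_{j-1}(\psi')\Big).
\]
By~\eqref{eq:lll} and induction on $j$, this gives $Z_j(\psi)\le(2\rho)^{|\psi|}$ for all $j$. So the expected number of times that $\psi$ is picked is at most $(2\rho)^{|\psi|}$. Using~\eqref{eq:lll} once more,
\[
\mathbb E\sum_t|\psi_t|\le\sum_{\psi\in\cP}|\psi|(2\rho)^{|\psi|}=\sum_{v\in V(H)}\ \sum_{\psi\in\cP\colon v\in\dom\psi}(C/n)^{|\psi|}\le\xi n .
\]
If Phase~2 aborts, then $\sum_t|\psi_t|>\sigma n/(4r_1)=2\xi n$. By Markov's inequality this has probability at most $\frac12$. Thus the algorithm succeeds with positive probability when $n$ is large.
\end{proof}

\end{document}
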